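\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Unique continuation from Dini and convex boundary points]
{Strong unique continuation for the spectral fractional Laplacian\\ from Dini and convex boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $(-\Delta)^su=hu$ near a boundary point, where $(-\Delta)^s$ is the spectral Dirichlet fractional Laplacian. We prove strong unique continuation and classify the blow-up profiles in two situations. In the first, the point is of class $C^{1,\mathrm{Dini}}$ and $h$ is merely in the scaling-critical space $L^{N/2s}$. In the second, the boundary is Lipschitz and satisfies a one-sided Dini condition, as every convex domain does, and $h\in L^p$ with $p>N/2s$. Earlier work required a $C^{1,1}$ boundary and a weakly differentiable potential. The proof replaces the monotonicity formula by Carleman estimates for the extended problem.
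\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the behaviour at a point of $\partial\Omega$ of solutions to
\begin{equation}\label{eq}
(-\Delta)^su=hu\quad\text{in }\Omega,
\end{equation}
where $s\in(0,1)$, $N>2s$, $\Omega\subset\R^N$ is a bounded Lipschitz domain, and $(-\Delta)^s$ is the spectral power of the Dirichlet Laplacian. We ask whether a nontrivial solution can vanish to infinite order at such a point, and what its asymptotic profiles are.

De Luca, Felli and Siclari \cite{DFS} answered both questions when $\partial\Omega$ is $C^{1,1}$ near the point and $h\in W^{1,p}(\Omega)$ for some $p>N/2s$. Their proof uses an Almgren-type monotonicity formula, whose Pohozaev identity differentiates both the potential and the coefficients of the straightened problem. The Neumann and Robin operators are treated under the same assumptions in \cite{DFV3}. For the restricted fractional Laplacian see \cite{DFV1,DFV2}.

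At interior points, strong unique continuation for fractional equations was proved in \cite{FF,Ru,Yu} under pointwise or differentiability assumptions on $h$. Recently Prasad \cite{Pr} obtained it for the fractional Laplacian of $\R^N$, $N\ge3$, with $h\in L^{N/2s}_{\rm loc}$, the analogue of the theorem of Jerison and Kenig \cite{JK}. At the boundary, more is known for the Laplacian itself. Harmonic functions are studied in convex domains in \cite{AEK} and in Dini domains in \cite{AE,KN}, and their expansions in \cite{KZ,KL}. Unbounded potentials are considered in \cite{WZ} (Dini domains, $p>N$) and \cite{LT} ($C^{1,1}$ domains, $p>N/2$). The critical space $L^{N/2}$ is allowed in \cite{KT} for Lipschitz leading coefficients, which corresponds by reflection to a $C^{1,1}$ boundary. We do not know of a result in the literature that combines a Dini boundary with a critical potential, even for $s=1$.

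We now fix the functional setting. If $(\mu_k,\varphi_k)$ are the Dirichlet eigenpairs of $-\Delta$ in $\Omega$, with $\{\varphi_k\}$ orthonormal, then $\mathbb H^s(\Omega)$ is the Hilbert space with norm $\big(\sum_k\mu_k^s(v,\varphi_k)_{L^2}^2\big)^{1/2}$. Given $h\in L^{N/2s}(\Omega)$, a weak solution of \eqref{eq} is a function $u\in\mathbb H^s(\Omega)$ such that $(u,v)_{\mathbb H^s(\Omega)}=\int_\Omega huv$ for all $v\in\mathbb H^s(\Omega)$. Let $z=(x,t)$ and $\mathcal C_\Omega=\Omega\times(0,\infty)$. Let $H^1_{0,L}$ be the space of functions in $H^1(\mathcal C_\Omega,t^{1-2s})$ that vanish on the lateral boundary. By \cite{CDDS,CSt}, $u$ is the trace on $\{t=0\}$ of a function $U\in H^1_{0,L}$ satisfying
\begin{equation}\label{ext}
\int_{\mathcal C_\Omega}t^{1-2s}\nabla U\cdot\nabla\Phi\,dz=\kappa_s\int_\Omega hu\Tr\Phi\,dx\quad\text{for all }\Phi\in H^1_{0,L},
\end{equation}
where $\kappa_s>0$ is a constant. We extend $u$, $h$ and $U$ by zero. We write $B_r'$ and $B_r^+$ for the balls of $\R^N$ and the half-balls of $\R^{N+1}_+$ centred at the origin.

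We place the boundary point at the origin and choose coordinates in which
\[
\Omega\cap B'_{r_0}=\{(x',x_N)\in B'_{r_0}:x_N>g(x')\},\qquad g\text{ Lipschitz},\quad g(0)=0 .
\]
Let $\omega\geq0$ be nondecreasing with $\int_0^{r_0}\omega(r)\frac{dr}r<\infty$. We assume one of the following.
\begin{itemize}
\item[(H1)] $|\nabla g(x')|\le\omega(|x'|)$ for a.e.\ small $x'$, and $h\in L^{N/2s}(\Omega)$.
\item[(H2)] $g(x')-x'\cdot\nabla g(x')\le|x'|\,\omega(|x'|)$ for a.e.\ small $x'$, and $h\in L^p(\Omega)$ for some $p>N/2s$.
\end{itemize}
The geometric condition in (H1) holds at every boundary point of a $C^{1,\rm Dini}$ domain. The one in (H2) is weaker. It holds with $\omega=0$ at every boundary point of a convex domain, and at the vertex of every Lipschitz cone.

Under (H2) the bounded function $\la\mapsto g(\la x')/\la+|x'|\int_0^{\la|x'|}\omega(r)\frac{dr}{r}$ is nondecreasing. So in both cases $g(\la\,\cdot)/\la$ converges locally uniformly to some $g_0$ as $\la\to0^+$. Let $\mathcal K=\{x_N>g_0(x')\}$ be the tangent cone. The limit problem is
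\begin{equation}\label{lim}
\dive(t^{1-2s}\nabla\Psi)=0\ \text{ in }\mathcal K\times(0,\infty),\qquad
\Psi=0\ \text{ outside }\mathcal K\times(0,\infty),\qquad
\lim_{t\to0^+}t^{1-2s}\partial_t\Psi=0\ \text{ on }\mathcal K,
\end{equation}
understood weakly. Let $\mathcal V_\gamma$ be the space of its solutions of locally finite energy that are homogeneous of degree $\gamma$, and let $\Gamma=\{\gamma:\mathcal V_\gamma\ne\{0\}\}$. The numbers $\gamma(\gamma+N-2s)$, $\gamma\in\Gamma$, are the eigenvalues of the associated problem on the spherical section of $\mathcal K\times(0,\infty)$. Hence $\Gamma\subset(0,\infty)$ is discrete and each $\mathcal V_\gamma$ has finite dimension. Under (H1), $\mathcal K$ is a half-space. Then $\Gamma$ consists of the positive integers (the odd ones if $N=1$), and the elements of $\mathcal V_\gamma$ are polynomials in $\{x_N>0\}$; see \cite[Appendix A]{DFS}.

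\begin{theorem}\label{T1}
Assume {\rm(H1)} or {\rm(H2)}. Let $u$ be a nontrivial weak solution of \eqref{eq} and set $H(\la)=\|u(\la\,\cdot)\|_{L^2(B_1')}$. Then there is $\gamma\in\Gamma$ such that
\[
\lim_{\la\to0^+}\frac{H(r\la)}{H(\la)}=r^\gamma\quad\text{for all }r>0;\qquad\text{in particular}\quad H(\la)=\la^{\gamma+o(1)}.
\]
Every sequence $\la\to0^+$ has a subsequence along which, for some $\Psi\in\mathcal V_\gamma$ with $\Psi(\cdot,0)\not\equiv0$ and all $r>0$,
\[
\frac{u(\la\,\cdot)}{H(\la)}\to\Psi(\cdot,0)\ \text{ in }H^s(B_r'),\qquad
\frac{U(\la\,\cdot)}{H(\la)}\to\Psi\ \text{ in }H^1(B_r^+,t^{1-2s}).
\]
\end{theorem}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, assume also that
\begin{equation}\label{extra}
|\nabla(g-g_0)(x')|\le\omega(|x'|)\quad\text{for a.e.\ small }x',\qquad\int_0^{r_0}\|h\|_{L^{N/2s}(B_r')}\frac{dr}r<\infty .
\end{equation}
Then there is $\Psi\in\mathcal V_\gamma$ with $\Psi(\cdot,0)\not\equiv0$ such that, as $\la\to0^+$,
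\[
\la^{-\gamma}u(\la\,\cdot)\to\Psi(\cdot,0)\ \text{ in }H^s(B_1'),\qquad
\la^{-\gamma}U(\la\,\cdot)\to\Psi\ \text{ in }H^1(B_1^+,t^{1-2s}).
\]
\end{theorem}

\begin{corollary}\label{C}
Assume {\rm(H1)} or {\rm(H2)}, and let $u$ be a weak solution of \eqref{eq}. If $\int_{B_r'}u^2=O(r^k)$ for every $k$, or $\int_{B_r^+}t^{1-2s}U^2=O(r^k)$ for every $k$, then $u\equiv0$.
\end{corollary}

The first condition in \eqref{extra} is part of (H1), and the second is automatic if $h\in L^p$ with $p>N/2s$. Thus Theorem \ref{T2} gives the asymptotics of \cite[Theorems 1.2 and 1.3]{DFS} with $C^{1,1}$ replaced by $C^{1,\rm Dini}$ and $W^{1,p}$ replaced by $L^p$, and it extends them to conical points. Its condition on $h$ cannot be dropped (Remark \ref{sharp}). For convex domains without \eqref{extra}, an expansion can fail already for harmonic functions \cite{KL}. One case is not settled here: we do not know whether $p=N/2s$ can be allowed in (H2).

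The proof studies the doubling index $n_j$ of $U$ at radius $e^{-j}$. By compactness, $n_j$ either has a finite limit or tends to infinity. In the second case a perturbative Carleman estimate forces $n_j\gtrsim1/\omega(e^{-j})$. At such frequencies we prove $n_{j+1}\le n_j+C\eta_jn_j\log n_j$ with $\sum\eta_j<\infty$, which keeps $n_j$ bounded. The main step under (H1) is a Carleman estimate in a layer around the rough boundary, whose width is inversely proportional to the slope of the boundary times the frequency. We glue it to an interior estimate. The gluing costs one logarithm, and the recursion can afford it.

Several ideas are borrowed. Moving the centre into the domain to gain star-shapedness comes from \cite{AE,KN}. The norms are modelled on those of \cite{HT}. Upgrading an $L^2$ Carleman estimate with convex weight by a local parametrix is the scheme of \cite{KT}, and the analytic interpolation follows \cite{JK}. One-sided translations in nonsmooth domains are used in \cite{Sa}. The compactness dichotomy goes back to \cite{Si}; see \cite{KL} for conical points.

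Section \ref{S2} contains notation and estimates that need no flatness. Section \ref{S3} proves the estimate in the boundary layer, and Section \ref{S4} shows that the doubling index cannot diverge. The blow-up analysis is in Section \ref{S5} and the theorems are proved in Section \ref{S6}. Appendix \ref{App} contains a bound for eigenfunctions on the half-sphere.

\section{Notations and preliminaries}\label{S2}

From now on $u\not\equiv0$, and we write $h$ for $\kappa_sh$. We set
\[
\beta=\frac{N-2s}2,\qquad q=\frac{2N}{N-2s},\qquad d(z)=x_N-g(x').
\]
The notation $\lesssim$ hides constants that are independent of the parameters $\tau,j,\eta,K,w,\delta$ introduced below. We may assume that $r_0<1$ and
\begin{equation}\label{om}
\omega(r)\ge|\log r|^{-2},\qquad0\le r\omega'(r)\le\omega(r).
\end{equation}
To arrange this, add $|\log r|^{-2}$ to $\omega$, and then replace $\omega$ by $r\int_r^{r_0}\omega(\rho)\rho^{-2}d\rho+r\omega(r_0)/r_0$.

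For $a\in\R^N\times\{0\}$ let $M(a,r)^2=\int_{a+B_r^+}t^{1-2s}U^2$. This is positive when the half-ball meets $\mathcal C_\Omega$, since $U$ is analytic there. The \emph{doubling index} is
\[
n_j=\log\frac{M(0,e^{-j})}{M(0,e^{-j-1})}.
\]
We recall the trace inequality $\|\Tr\Phi\|_{L^q}^2\lesssim\int t^{1-2s}|\nabla\Phi|^2$. The $L^{N/2s}$ norm of $h$ is small on small balls. So testing \eqref{ext} with $\chi^2U$ gives, for small $|a|$ and $r'<r$ small, the Caccioppoli inequality
\begin{equation}\label{cac}
\int_{a+B_{r'}^+}t^{1-2s}|\nabla U|^2\lesssim(r-r')^{-2}M(a,r)^2 .
\end{equation}

Given a centre $a$, write $z=a+e^{-\sigma}\theta$ and $\widetilde\Phi=e^{-\beta\sigma}\Phi$. Here $(\sigma,\theta)$ ranges over the cylinder $Z=\R\times\overline{\Sp^N_+}$, with the product metric and the measure $\theta_{N+1}^{1-2s}\,d\sigma\,dS$. We write $\|\cdot\|$ for the $L^2$ norm on $Z$, and $\|\cdot\|_q$ for the $L^q$ norm on $\R\times\Sp^{N-1}$. Then
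\[
\int t^{1-2s}\nabla U\cdot\nabla\Phi\,dz=Q(\widetilde U,\widetilde\Phi),\qquad Q(V,\Phi):=\int_Z(\nabla V\cdot\nabla\Phi+\beta^2V\Phi).
\]
The potential becomes $\widetilde h=e^{-2s\sigma}h$. The $L^q$ norm of traces and the $L^{N/2s}$ norm of the potential are unchanged.

Let $\tau$ be large. We put $\|V\|_\tau^2=\|\nabla V\|^2+\tau^2\|V\|^2$, and $\|V\|_{\tau,E}$ denotes the same norm on a set $E$. For a Lipschitz weight $\phi$ we define
\[
\langle P_\phi V,\Phi\rangle=Q(e^{-\phi}V,e^\phi\Phi),
\]
and we abbreviate $P_{\tau\sigma}$ to $P_\tau$. If $|\nabla\phi|+|\nabla\chi|\lesssim\tau$ and $E=\{\nabla\chi\ne0\}$, the product rule gives
\begin{equation}\label{comm}
|\langle P_\phi(\chi V),\Phi\rangle-\langle P_\phi V,\chi\Phi\rangle|\lesssim\|V\|_{\tau,E}\|\Phi\|_{\tau,E}.
\end{equation}

The operator of the form $Q$ is $-\partial_\sigma^2+\Lambda^2$, where $\Lambda>0$ acts on the half-sphere. The eigenvalues of $\Lambda$ are $\nu=\beta+k$, $k=0,1,\dots$. Indeed, homogeneous solutions with zero weighted Neumann data are smooth \cite{STV}, hence polynomials. Let $\widehat V(\xi,\nu)$ be the Fourier transform in $\sigma$ of the projection of $V$ on the $\nu$-eigenspace. Then $P_\tau$ is the multiplier
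\[
p_\tau=\nu^2+\xi^2-\tau^2+2i\tau\xi=(\nu-\tau+i\xi)(\nu+\tau-i\xi).
\]
We call $\tau$ \emph{admissible} if $\tau-\beta-\frac12\in\mathbb Z$, in which case $|p_\tau|\ge\tau/2$. Define
\[
\|V\|_X^2=\sum_\nu\int(|p_\tau|+\tau)\,\|\widehat V(\xi,\nu)\|^2\,d\xi,\qquad\text{so that}\quad\|V\|_\tau^2\lesssim\tau\|V\|_X^2 .
\]
For dyadic $\mu\in[1,\tau/4]$ let $\Pi_\mu$ be the projection on $\{\mu\le1+|\nu-\tau|+|\xi|<2\mu\}$. Let $\Pi_\infty$ be the projection on the remaining frequencies. Then
\begin{equation}\label{blocks}
\|\Pi_\mu V\|_X^2\approx\tau\mu\|\Pi_\mu V\|^2\approx\frac\mu\tau\|\Pi_\mu V\|_\tau^2,\qquad\|\Pi_\infty V\|_X\approx\|\Pi_\infty V\|_\tau .
\end{equation}
Finally, we set $[V]=\max_{\mu\le\infty}\|\Pi_\mu V\|_X\le\|V\|_X$.

\begin{lemma}\label{L1}
For $V\in H^1(Z)$ we have $\|\Tr V\|_q+\tau^{1/2}\|V\|\lesssim[V]$.
\end{lemma}

\begin{proof}
The range of $\Pi_\mu$ involves $O(\mu)$ eigenvalues $\nu\approx\tau$ and frequencies $|\xi|\le2\mu$. We apply Lemma \ref{LA} and the Cauchy--Schwarz inequality for each $\sigma$, and then Bernstein's inequality in $\sigma$. Since $\frac12-\frac1q=\frac sN$, we get
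\[
\|\Tr\Pi_\mu V\|_q\lesssim\mu^{\frac12}\tau^{\frac12-\frac sN}\mu^{\frac sN}\|\Pi_\mu V\|\lesssim(\mu/\tau)^{\frac sN}[V].
\]
This is summable in $\mu$, and the trace inequality handles $\Pi_\infty V$. The bound for $\|V\|$ follows from \eqref{blocks}.
\end{proof}

\begin{lemma}\label{L2}
Let $\tau$ be admissible, $T\ge1/\tau$ and $V\in H^1(Z)$. Suppose that on each line $\R\times\{\theta\}$ the set $E\subset Z$ is contained in an interval of length $T$.
\begin{itemize}
\item[(i)] If $|\langle P_\tau V,\Phi\rangle|\le A_1\|\Tr\Phi\|_q+A_2\|\Phi\|_{\tau,E}+A_3\|\Phi\|_\tau$ for all $\Phi\in H^1(Z)$, then
\[
[V]\lesssim A_1+(T\tau)^{1/2}A_2+\tau^{1/2}A_3 .
\]
\item[(ii)] If $V(\sigma-T,\theta)=0$ for all $(\sigma,\theta)\in E$, then $\|V\|_{\tau,E}\lesssim(T\tau)^{1/2}[V]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\Phi=\frac{p_\tau}{|p_\tau|}\Pi_\mu V$. Then $\langle P_\tau V,\Phi\rangle\approx\|\Pi_\mu V\|_X^2=\|\Phi\|_X^2$. For $\mu<\infty$, Bernstein's inequality on each line gives $\|\Phi\|_{\tau,E}^2\lesssim T\mu\|\Phi\|_\tau^2\lesssim T\tau\|\Phi\|_X^2$. For $\mu=\infty$ the last bound follows from \eqref{blocks}. We conclude by Lemma \ref{L1}.

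(ii) On $E$ the function $V$ coincides with $V-V(\cdot-T,\cdot)$. By \eqref{blocks},
\[
\|V\|_{\tau,E}\lesssim\Big(1+\sum_{\mu<\infty}\min\{1,T\mu\}(\tau/\mu)^{1/2}\Big)[V]\lesssim(T\tau)^{1/2}[V].\qedhere
\]
\end{proof}

The next estimate is of Rellich type. The vector field $|z-a|\partial_{x_N}$ is smooth on $Z$, independent of $\sigma$ and tangent to $\partial Z$. It has unit length and bounded weighted divergence. For a relatively open set $D\subset Z$, let $H^1_0(D)$ be the closure of $C_c^\infty(D)$, and let $\|\cdot\|_*$ be the dual norm of $(H^1_0(D),\|\cdot\|_\tau)$.

\begin{lemma}\label{L3}
There is a constant $C_*$ with the following property for all large $\tau$. Let $\varpi(\sigma)$ and $\psi(\sigma)$ satisfy, for $\sigma\ge\sigma_0$,
\[
0\le\varpi\le1/\tau,\qquad|\varpi'|\le\varpi,\qquad\psi''=C_*\tau\varpi,\qquad\tau\le\psi'\le2\tau .
\]
Suppose that the forward flow of $\mathcal Y=\partial_\sigma+\varpi|z-a|\partial_{x_N}$ maps $D\subset\{\sigma>\sigma_0\}$ into itself. Then
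\[
\|V_\sigma\|+\tau^{-1/2}\|\varpi^{1/2}V\|_\tau\lesssim\|P_\psi V\|_*\qquad\text{for all }V\in H^1_0(D).
\]
\end{lemma}

\begin{proof}
We have $\langle P_\psi V,\Phi\rangle=Q(V,\Phi)+\int\big(2\psi'V_\sigma+(\psi''-\psi'^2)V\big)\Phi$. Suppose first that $P_\psi V=F\in L^2$ in $D$. Let $V^\varsigma\in H^1_0(D)$ be the push-forward of $V$ by the flow at a small time $\varsigma>0$. The flow distorts the metric and the measure by factors $1+O(\varsigma\varpi)$. Hence
\[
2Q(V,V-V^\varsigma)=Q(V-V^\varsigma,V-V^\varsigma)+Q(V,V)-Q(V^\varsigma,V^\varsigma)\ge-C\varsigma\int\varpi(|\nabla V|^2+V^2).
\]
We test the equation with $(V-V^\varsigma)/\varsigma$, which tends to $\mathcal YV$ in $L^2$, and obtain
\[
\int F\,\mathcal YV\ge\int(2\psi'V_\sigma+\psi''V)\mathcal YV+\frac12\int\dive(\psi'^2\mathcal Y)V^2-C\int\varpi(|\nabla V|^2+V^2).
\]
Here $|\mathcal YV-V_\sigma|\le\varpi|\nabla V|$ and $\dive(\psi'^2\mathcal Y)\ge(C_*-C)\tau^2\varpi$. Also $\psi''^2/\tau\le\tau^2\varpi$ when $\tau\ge C_*$. Young's inequality and $\tau\varpi\le1$ therefore give
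\[
\tau\|V_\sigma\|^2+C_*\tau^2\int\varpi V^2\le C\tau^{-1}\|F\|^2+C\int\varpi(|\nabla V|^2+\tau^2V^2),
\]
with $C$ independent of $C_*$. Testing with $\varpi V$ shows that $\int\varpi|\nabla V|^2\le C\tau^2\int\varpi V^2+C\tau^{-2}\|F\|^2$. So for $C_*$ large,
\[
\|V_\sigma\|+\tau^{-1/2}\|\varpi^{1/2}V\|_\tau\lesssim\tau^{-1}\|F\|.
\]
In general, the Lax--Milgram theorem gives $V_1\in H^1_0(D)$ with $(P_\psi+5\tau^2)V_1=P_\psi V$ and $\|V_1\|_\tau\lesssim\|P_\psi V\|_*$. We apply the first case to $V-V_1$, for which $F=5\tau^2V_1$.
\end{proof}

\section{Straightening the boundary}\label{S3}

In this section $N\ge2$, the centre is the origin, and $|\nabla g|\le\eta$ for $|x'|<4$, where $\eta$ is small. We write $\theta_N=\sin\varphi$ and $(\theta',\theta_{N+1})=\vartheta\cos\varphi$, with $\vartheta=(\vartheta',\vartheta_{N+1})\in\overline{\Sp_+^{N-1}}$. The measure on $Z$ is then $\cos^{2\beta}\!\varphi\,d\sigma\,d\varphi\,d\vartheta$, where $d\vartheta$ includes the weight $\vartheta_{N+1}^{1-2s}$.

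The lateral boundary has equation $\sin\varphi=e^\sigma g(e^{-\sigma}\vartheta'\cos\varphi)$. For $|\sigma|\le1$ the right-hand side and its derivatives are $O(\eta)$. Hence in this range
\[
\{d>0\}=\{y>0\},\qquad y:=\varphi-G(\sigma,\vartheta),\qquad|G|+|\nabla'G|\lesssim\eta,
\]
where $\nabla'$ is the gradient in $(\sigma,\vartheta)$.

\begin{proposition}\label{layer}
Given $C_0$, the following holds for all sufficiently small $c_1>0$. Let $K\ge1$, $0<w\le\frac18$, $\delta>0$ and $\tau$ satisfy
\[
\eta\tau w\le c_1,\qquad K\delta\le c_1,\qquad K/w\le\tau,\qquad1/\delta\le\tau .
\]
Let $\phi=\tau\sigma+Ky^2/(2w^2)+R(\sigma,\vartheta)$, where $|\nabla'R|\le C_0\eta K/w$ for $|\sigma|\le\delta$. Let $V\in H^1(Z)$ be supported in $\{|\sigma|\le\delta,\ 0\le y\le w\}$. Suppose that
\[
|\langle P_\phi V,\Phi\rangle|\le A_1\|\Tr\Phi\|_q+A_2\|\Phi\|_\tau
\]
for all $\Phi\in H^1(Z)$ supported in $\{|\sigma|\le1,\ y\ge0\}$. Then
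\[
\|\Tr V\|_q+\eta\|V\|_\tau\lesssim K(A_1+\eta^{-1}A_2).
\]
\end{proposition}

\begin{proof}
All constants in this proof are independent of $c_1$.

\emph{Step 1: the flat model.} We use the coordinates $(\sigma,y,\vartheta)$ and regard $y$ as the latitude on a new copy of $Z$. Functions that vanish at $y=0$ are extended oddly. Near the support of $V$ this changes all norms by bounded factors. Put
\[
\alpha=K/w,\qquad\kappa=K/w^2,\qquad\text{so that}\quad1\le\kappa\le\alpha^2=K\kappa\le\tau^2 .
\]
Let $P'$ be the conjugated operator on the new cylinder for the weight $\tau\sigma+\kappa y^2/2$.

The weighted Laplacian in $\vartheta$ commutes with $\Lambda$ and $P'$. We expand in its eigenfunctions, which we call modes. For a mode with eigenvalue $m\ge0$ set
\[
\zeta=(\tau^2-m)_+^{1/2},\qquad\rho=\alpha\zeta+\alpha^2+\tau/\delta .
\]
Let $X_\rho$ be defined like $X$, with $|p_\tau|+\rho$ in place of $|p_\tau|+\tau$, and let $X_\rho^*$ be its dual. We have $|p_\tau|\ge\xi^2$ and $\nu^2-m\le|p_\tau|+\zeta^2$. So a single mode satisfies
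\begin{equation}\label{mode}
\|W_\sigma\|\le\|W\|_{X_\rho},\qquad\|W_y\|\le\|W\|_{X_\rho}+\zeta\|W\|.
\end{equation}
For every $W$ we also have
\begin{equation}\label{crude}
\|\Tr W\|_q\lesssim\|W\|_{X_\rho},\qquad\|W\|_\tau^2\lesssim\frac{\tau^2}{\alpha^2+\tau/\delta}\|W\|_{X_\rho}^2\le\eta^{-2}\|W\|_{X_\rho}^2,
\end{equation}
the first inequality by Lemma \ref{L1}.

\emph{Step 2: an $L^2$ estimate.} Let $W\in H^1$ be a single mode that vanishes at $y=0$ and, on the side $y\ge0$, is supported in $\{|\sigma|\le2\delta,\ y\le2w\}$. We claim that if $P'W\in L^2$, then
\begin{equation}\label{L2est}
\alpha\|W_y\|+\rho\|W\|\lesssim K\|P'W\|.
\end{equation}
By elliptic regularity $W$ is $H^2$ in $(\sigma,y)$. After multiplying $W$ by $\cos^\beta y$, we may work with the measure $d\sigma\,dy$ on $\{y>0\}$. Then $P'=\mathcal S+\mathcal A$, where
\[
\mathcal S=-\partial_\sigma^2-\partial_y^2-\tau^2-\kappa^2y^2+\frac{\bar m}{\cos^2y},\qquad
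\mathcal A=2\tau\partial_\sigma+2\kappa y\partial_y+\kappa,\qquad\bar m=m+\beta^2-\beta\ge-\tfrac14 .
\]
We integrate $2\langle\mathcal SW,\mathcal AW\rangle$ by parts. There is no boundary term, because $W$ and $\kappa y$ vanish at $y=0$. This gives
\[
\|P'W\|^2\ge\|\mathcal SW\|^2+\|\mathcal AW\|^2+4\kappa\big(\|W_y\|^2+\|\kappa yW\|^2\big)-CK|\bar m|\,\|W\|^2 .
\]
The identity $\langle\mathcal AW,\sigma W\rangle=-\tau\|W\|^2$ yields $\|\mathcal AW\|\ge\frac\tau{2\delta}\|W\|$. Moreover $|\bar m|\,\|W\|^2\le\|\mathcal SW\|\|W\|+C\tau^2\|W\|^2$. Since $K\le\tau$ and $K\delta^2\le c_1$, the negative term can be absorbed. We also have $\kappa\|W\|^2\le2\|W_y\|\|\kappa yW\|$. Therefore
\[
\|\mathcal SW\|^2+\|\mathcal AW\|^2+\kappa\|W_y\|^2+\big(\kappa^2+\tau^2\delta^{-2}+K|\bar m|\big)\|W\|^2\lesssim\|P'W\|^2 .
\]
From $\tau\|W_\sigma\|\lesssim\|\mathcal AW\|+\alpha\|W_y\|+\kappa\|W\|$ we deduce $\kappa\|W_\sigma\|^2\lesssim\|P'W\|^2$. Expanding $\langle\mathcal SW,W\rangle$ gives
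\[
\zeta^2\|W\|^2\le\|W_\sigma\|^2+\|W_y\|^2+C(|\bar m|w^2+1)\|W\|^2+\|\mathcal SW\|\|W\|.
\]
Multiplying by $\kappa$, we find $\kappa\zeta^2\|W\|^2\lesssim\|P'W\|^2$. As $\alpha^2=K\kappa$, this proves \eqref{L2est}.

\emph{Step 3: rough right-hand sides.} We show that
\begin{equation}\label{Xest}
\|V\|_{X_\rho}\lesssim K\|P'V\|_{X_\rho^*}.
\end{equation}
It suffices to treat a single mode. Let $F=P'V$ and $W=\overline{p_\tau}\,(|p_\tau|^2+\rho^2)^{-1}F$. Then
\[
\|W\|_{X_\rho}+\rho^{-1/2}\|P_\tau W-F\|\lesssim\|F\|_{X_\rho^*}.
\]
Let $\chi(\sigma,y)$ be a cutoff, even in $y$, adapted to $\{|\sigma|\le2\delta,\ |y|\le2w\}$ and equal to $1$ near the support of $V$. Then $\chi F=F$. On the support of $\chi$ we have the pointwise bound
\[
|P'(\chi W)-\chi P_\tau W|\lesssim\alpha|W_y|+\delta^{-1}|W_\sigma|+(\alpha^2+\tau/\delta)|W|.
\]
By \eqref{mode}, the $L^2$ norm of the right-hand side is $\lesssim\rho^{1/2}\|W\|_{X_\rho}$. Hence $\|P'(V-\chi W)\|\lesssim\rho^{1/2}\|F\|_{X_\rho^*}$. Applying \eqref{L2est} to $V-\chi W$ and \eqref{mode} to $W$, we obtain
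\[
\alpha\|V_y\|+\rho\|V\|\lesssim K\rho^{1/2}\|F\|_{X_\rho^*}.
\]
The left-hand side controls $\|(P'-P_\tau)V\|$. So \eqref{Xest} follows from the multiplier inequality $\|V\|_{X_\rho}\lesssim\|P_\tau V\|_{X_\rho^*}+\rho^{1/2}\|V\|$.

\emph{Step 4: the rough boundary.} Let $\Phi\in X_\rho$ be odd, and replace it by its product with a fixed cutoff that equals $1$ near the support of $V$ and is supported in $\{|\sigma|+|y|\le1\}$. This does not change the pairings with $V$. In passing to the new coordinates, $\nabla'$ becomes $\nabla'-(\nabla'G)\partial_y$. Moreover $\cos(y+G)=(1+O(\eta w+\eta^2))\cos y$ in the layer. Hence, integrating over $y>0$,
\[
\langle P_\phi V,\Phi\rangle-\langle P'V,\Phi\rangle=\mathcal E_1+\mathcal E_2,
\]
where, with $\nabla'_\pm=\nabla'\pm\tau e_\sigma$,
\[
\mathcal E_1=-\int_{|\sigma|\le\delta}\nabla'G\cdot\big(\nabla'_-V\,\Phi_y+V_y\,\nabla'_+\Phi\big)\,d\sigma\,dy\,d\vartheta,\qquad
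|\mathcal E_2|\lesssim\Big(\eta w+\eta^2+\frac{\eta\alpha}\tau\Big)\|V\|_\tau\|\Phi\|_\tau .
\]
The term $\eta\alpha/\tau$ accounts for $\nabla'R$ and for the products of $\nabla'G$ with $\kappa y$. Below, $\|\Phi\|_{X_\rho}$ refers to $\Phi$ before the cutoff. Our assumptions give $\eta\tau\le c_1\alpha/K$ and $\eta w\tau^2\le(c_1/K)\,\tau/\delta$. So \eqref{crude} yields $|\mathcal E_2|\lesssim(c_1/K)\|V\|_{X_\rho}\|\Phi\|_{X_\rho}$.

For $\mathcal E_1$ we use that $\nabla'G$ does not depend on $y$. Extend $V$ and $\Phi$ by zero to $y<0$. For a single mode, \eqref{mode} and the definition of $\rho$ give
\[
\||\partial_y|^{1/2}V\|^2\le\|V\|\|V_y\|\lesssim\alpha^{-1}\|V\|_{X_\rho}^2 .
\]
This can be summed over the modes, and the same bound holds for $\Phi$. Split $V=V_{\rm lo}+V_{\rm hi}$, where $V_{\rm lo}$ is the part with $|\xi|\le2\tau$ and $m\le4\tau^2$. On the remaining frequencies $|p_\tau|\gtrsim\xi^2+m+\tau^2$, so $\|\nabla'_-V_{\rm hi}\|\lesssim\|V\|_{X_\rho}$. By Plancherel's theorem in $y$ and \eqref{crude}, the first half of $\mathcal E_1$ is at most a constant times
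\[
\eta\tau\,\||\partial_y|^{1/2}V\|\,\||\partial_y|^{1/2}\Phi\|+\eta\|V\|_{X_\rho}\|\Phi\|_\tau
\lesssim\frac{\eta\tau}\alpha\|V\|_{X_\rho}\|\Phi\|_{X_\rho}\le\frac{c_1}K\|V\|_{X_\rho}\|\Phi\|_{X_\rho}.
\]
The second half is treated in the same way by splitting $\Phi$. Now \eqref{Xest} and \eqref{crude} give
\[
\|V\|_{X_\rho}\lesssim K(A_1+\eta^{-1}A_2)+c_1\|V\|_{X_\rho}.
\]
We absorb the last term and apply \eqref{crude} again.
\end{proof}

\section{The growth of the doubling index}\label{S4}

Rescaling $U$ to $U(r\,\cdot)$ replaces $g$ by $g(r\,\cdot)/r$ and $h$ by $r^{2s}h(r\,\cdot)$. It preserves the Lipschitz constant of $g$ and the $L^{N/2s}$ norm of $h$.

\begin{proposition}\label{lower}
Suppose that $n_j\to\infty$. Then $N\ge2$, and there is $c_0>0$ such that $n_j\ge c_0/\omega(e^{-j})$ for all large $j$.
\end{proposition}

\begin{proof}
We use the cylinder centred at the origin. By \eqref{cac}, $U$ vanishes to infinite order in the energy norm, so the functions $V$ below belong to $H^1(Z)$. Let $\chi(\sigma)$ vanish for $\sigma\le j+\frac15$ and equal $1$ for $\sigma\ge j+\frac14$. Put $\mathcal M=e^jM(0,e^{-j})$.

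Assume (H1), and let $W(z)=U(x',x_N+g(x'),t)$. Near the origin, $W$ solves in $\{x_N>0\}$ an equation whose coefficient matrix is $\mathrm{Id}+O(|\nabla g|)$. Let $V$ be the odd extension of $e^{\tau(\sigma-j)}\chi\widetilde W$, with $\tau$ admissible. By \eqref{cac}, every odd $\Phi$ satisfies
\[
|\langle P_\tau V,\Phi\rangle|\lesssim\omega(e^{-j})\|V\|_\tau\|\Phi\|_\tau+\|h\|_{L^{N/2s}(B'_{e^{-j}})}\|\Tr V\|_q\|\Tr\Phi\|_q+e^{\tau/4}\mathcal M\|\Phi\|_\tau .
\]
Take $\Phi=\frac{p_\tau}{|p_\tau|}V$ and use Lemma \ref{L1}. If $\tau\omega(e^{-j})$ is at most a small constant and $j$ is large, the first two terms are absorbed. We obtain $\|V\|\le\tau^{-1/2}\|V\|_X\lesssim e^{\tau/4}\mathcal M$. On the other hand $e^jM(0,e^{-j-1})\lesssim e^{-9\tau/10}\|V\|$. Hence $n_j\ge\tau/2$, and we may take $\tau\approx1/\omega(e^{-j})$.

If $N=1$, then $g=0$ and (H1) holds. The first term is then absent, so $\tau$ can be arbitrarily large for fixed $j$, which is absurd.

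Assume (H2). Let $\varpi(\sigma)=\omega(e^{-\sigma})$, $\tau=1/\varpi(j)$ and $D=\{d>0,\ \sigma>j\}$. Define $\psi$ by $\psi(j)=0$, $\psi'(j)=\tau$ and $\psi''=C_*\tau\varpi$. The Dini condition gives $\psi'\le2\tau$ when $j$ is large. Along the flow of $\mathcal Y$,
\[
\dot d=-d-(g-x'\cdot\nabla g)+|z|\,\omega(|z|)\ge-d .
\]
This holds on almost every trajectory, hence in integrated form on all of them. So $D$ is forward invariant, and Lemma \ref{L3} applies to $V=e^\psi\chi\widetilde U$. It gives
\[
\tau^{-1/2}\|\varpi^{1/2}V\|_\tau\lesssim\|\varpi^{-1/2}\widetilde h\|_{L^{N/2s}(\sigma>j)}\|\varpi^{1/2}V\|_\tau+e^{\psi(j+1/4)}\mathcal M .
\]
Since $p>N/2s$, \eqref{om} shows that the norm of the potential decays exponentially in $j$, while $\tau\le j^2$. So the first term on the right is absorbed. The function $\varpi^{1/2}e^\psi$ is increasing and $\varpi(j+1)\gtrsim1/\tau$. Therefore $e^jM(0,e^{-j-1})\lesssim e^{-3\tau/4}\mathcal M$, and again $n_j\ge\tau/2$.
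\end{proof}

Frequencies above $c_0/\omega$ are handled by a three-ball inequality whose centre lies inside the domain.

\begin{proposition}\label{three}
Let $N\ge2$ and $c_0>0$. There are $c_1,C>0$ such that the following holds for small $\eta$. Suppose that, after rescaling by a small factor, one of these conditions is satisfied:
\begin{itemize}
\item[(a)] $|\nabla g|\le\eta$ for $|x'|<4$, and $\|h\|_{L^{N/2s}(B_4'\setminus B'_{1/4})}\le\eta^{2s/N}$;
\item[(b)] $g-x'\cdot\nabla g\le4\eta$ for $|x'|<4$, and $\|h\|_{L^{N/2s}(B_4')}\le\eta^2$.
\end{itemize}
Let $a=\e e_N$, where $15\le c_1\e/(\eta\log\frac1\eta)\le15e^4$, and let $\tau\ge c_0/\eta$ be admissible. Let either $\delta=(\log\frac1\eta)^{-2}$, or $\delta=c_1$ and $\tau\le2\eta^{-3/2}$. Then, for all $\delta_\pm\in[\delta/8,\delta/2]$,
\begin{equation}\label{3b}
M(a,1)\le\tau^C\mathcal M,\qquad\mathcal M:=e^{\tau\delta_+}M(a,e^{-\delta_+})+e^{-\tau\delta_-}M(a,e^{\delta_-}).
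\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_a=-\log|z-a|$ and $\phi=\tau\sigma_a$. Let $\chi(\sigma_a)$ equal $1$ on $[-\delta_-+\frac2\tau,\delta_++\frac1\tau]$ and be supported in $[-\delta_-+\frac1\tau,\delta_++\frac2\tau]$, with $|\chi'|\lesssim\tau$. Put $U_*=\chi U$. On the support of $U_*$, the norms $\|\cdot\|_\tau$ taken in the cylinders centred at $a$ and at $0$ are equivalent to the Euclidean one. So we omit tildes inside norms. It suffices to prove that $\|e^\phi U_*\|\le\tau^C\mathcal M$. By \eqref{ext}, \eqref{cac} and \eqref{comm},
\begin{equation}\label{star}
\langle P_\phi(e^\phi\widetilde U_*),\Phi\rangle=\int\widetilde h\,\Tr(e^\phi\widetilde U_*)\Tr\Phi+O(\tau\mathcal M\|\Phi\|_\tau)
\end{equation}
for all $\Phi$ that vanish on $\{d\le0\}$ near the support of $U_*$.

\emph{Case} (b). We work in the cylinder centred at $a$. Let $V=e^\phi\widetilde U_*$ and $D=\{d>0,\ |z-a|<2\}$. For $|z-a|<2$,
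\[
\partial_{\sigma_a}d=-d-(g-x'\cdot\nabla g)+\e\ge\e/2-d .
\]
So $D$ meets each line in a half-line, and Lemma \ref{L3} applies with $\varpi=0$. With \eqref{star} it gives
\[
\|\partial_{\sigma_a}V\|\lesssim\|P_\tau V\|_*\lesssim A:=\eta^2\|\Tr V\|_q+\tau\mathcal M .
\]
Let $E_k=D\cap\{d<k/\tau\}$. For small $\eta$ we have $\e\tau\ge8$. So on each half-line, $E_2$ lies in the initial segment of length $T=8/(\e\tau)$. Poincar\'e's inequality on these segments gives $\tau\|V\|_{L^2(E_2)}\lesssim A/\e$. Testing the equation with $\min\{1,(2-\tau d)_+\}^2V$, we get $\|V\|_{\tau,E_1}\lesssim A/\e$.

Split any $\Phi\in H^1(Z)$ as $\chi_1\Phi+(1-\chi_1)\Phi$, where $\chi_1=\min\{1,\tau d_+\}$. We use \eqref{star} for the first part and estimate the second directly:
\[
|\langle P_\tau V,\Phi\rangle|\lesssim\eta^2\|\Tr V\|_q\|\Tr\Phi\|_q+\e^{-1}A\|\Phi\|_{\tau,E_1}+\tau\mathcal M\|\Phi\|_\tau .
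\]
By Lemmas \ref{L1} and \ref{L2}, $[V]\lesssim\e^{-3/2}\eta^2[V]+\tau^C\mathcal M$. Since $\e\ge\eta$, the first term on the right is absorbed, and \eqref{3b} follows.

\emph{Case} (a). We use the coordinates of Section \ref{S3}, in which $U_*$ is supported in $\{|\sigma|\le\delta\}$. Put
\[
w=\frac{c_1}{\eta\tau}\le\frac{c_1}{c_0},\qquad\Theta=\e\tau w,\qquad\text{so that}\quad15\log\tfrac1\eta\le\Theta\le15e^4\log\tfrac1\eta .
\]
We first build a weight $\phi_1$ that is much larger than $\phi$ near $y=0$ and much smaller near $y=w$. We have
\[
\phi=\tau\sigma+\tau b(\sigma,\varphi),\qquad b=-\tfrac12\log\big(1-2\e e^\sigma\sin\varphi+\e^2e^{2\sigma}\big).
\]
Let $\phi_0=\tau\sigma+\tau b(\sigma,G)$ be the value of $\phi$ at $y=0$. Note that $b_\varphi=\e e^\sigma\cos\varphi\,(1+O(\e))$. So if $c_1$ and $\eta$ are small, then $|\phi-\phi_0-\Theta y/w|\le\Theta/100$ for $|\sigma|\le\delta$ and $0\le y\le w$.

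If $\delta=(\log\frac1\eta)^{-2}$, let
\[
K=\Theta/4,\qquad\phi_1=\phi_0+\frac\Theta2+\frac{Ky^2}{2w^2}.
\]
With $\tau'=\tau/(1+\e^2)$, we have for $|\sigma|\le\delta$
\[
|\nabla'(\phi_0-\tau'\sigma)|\le C\tau\e(\eta+\e\delta)\le C_0\eta K/w,
\]
because $\e\delta\le\eta$ and $K/w=\e\tau/4$. The constant $C_0$ does not depend on $c_1$. Thus Proposition \ref{layer} applies to $\phi_1$ with parameter $\tau'$.

If $\delta=c_1$ and $\tau\le2\eta^{-3/2}$, then $|\phi_0-\tau\sigma|\le C\e^2\tau\le1$. In this case we take $K=1$ and $\phi_1=\tau\sigma+\Theta/2+y^2/(2w^2)$, and Proposition \ref{layer} applies again.

In both cases $|\nabla\phi_1|\lesssim\tau$ and $|\phi_1-\phi|\le\Theta$ in the layer, and
\begin{equation}\label{cross}
\phi_1-\phi\ge\frac\Theta5\ \text{ for }0\le y\le\frac w4,\qquad\phi_1-\phi\le-\frac\Theta5\ \text{ for }\frac{7w}8\le y\le w .
\end{equation}
Note also that $e^\Theta\le\tau^C$. Define
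\[
I_1=\|e^\phi U_*\|_{\tau,\{w/8<y<w/4\}},\qquad I_2=\|e^\phi U_*\|_{\tau,\{7w/8<y<w\}}.
\]

Let $V_1=e^{\phi_1}\chi_1(y)\widetilde U_*$, where $\chi_1=1$ for $y\le7w/8$ and $\chi_1=0$ for $y\ge w$. By \eqref{star}, \eqref{comm} and \eqref{cross}, the hypothesis of Proposition \ref{layer} holds with
\[
A_1\lesssim\eta^{2s/N}\|\Tr V_1\|_q,\qquad A_2\lesssim e^{-\Theta/5}I_2+\tau^C\mathcal M .
\]
Since $K\eta^{2s/N}\to0$ as $\eta\to0$, the potential term is absorbed. Using \eqref{cross} once more, we get
\begin{equation}\label{I1}
I_1\le\|e^\phi U_*\|_{\tau,\{y<w/4\}}\lesssim e^{-\Theta/5}\|V_1\|_\tau\lesssim K\eta^{-2}e^{-2\Theta/5}I_2+\tau^C\mathcal M .
\end{equation}

Next, in the cylinder centred at $a$, let $V_2=e^\phi\chi_2(y)\widetilde U_*$, where $\chi_2=0$ for $y\le w/8$ and $\chi_2=1$ for $y\ge w/4$. Let $E=\{0\le y\le w,\ |\sigma_a|\le3\delta/4\}$. We have $\partial_{\sigma_a}=\partial_\sigma+\e\partial_{x_N}$ and $\eta\ll\e$. So $\partial_{\sigma_a}y\ge\e/2$ wherever $|y|\le2w$ and $|\sigma_a|\le3\delta/4$. Hence $E$ and $V_2$ satisfy the geometric hypotheses of Lemma \ref{L2} with $T=2w/\e$, and $1\le T\tau\le\eta^{-2}$. By \eqref{star} and \eqref{comm}, part (i) applies with
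\[
A_1\lesssim\eta^{2s/N}\|\Tr V_2\|_q,\qquad A_2\lesssim I_1,\qquad A_3\lesssim\tau\mathcal M .
\]
We absorb the potential term by Lemma \ref{L1} and then use part (ii). This gives
\begin{equation}\label{I2}
[V_2]\lesssim\eta^{-1}I_1+\tau^C\mathcal M,\qquad I_2\lesssim\eta^{-1}[V_2].
\end{equation}
Since $e^{-2\Theta/5}\le\eta^6$, \eqref{I1} and \eqref{I2} yield $I_1\lesssim K\eta^2I_1+\tau^C\mathcal M$. Thus $I_1+I_2+[V_2]\le\tau^C\mathcal M$. Finally, \eqref{I1} bounds $e^\phi U_*$ on $\{y<w/4\}$, and Lemma \ref{L1} applied to $V_2$ bounds it elsewhere.
\end{proof}

\begin{proposition}\label{nodiv}
Under {\rm(H1)} or {\rm(H2)}, the sequence $n_j$ does not tend to infinity.
\end{proposition}

\begin{proof}
Suppose that $n_j\to\infty$. Let $\eta_j=\omega(e^{3-j})$ under (H2), and
\[
\eta_j=\omega(e^{3-j})+\int_{e^{-j-5}<|x|<e^{3-j}}|h|^{N/2s}\,dx
\]
under (H1). In both cases $\sum_j\eta_j<\infty$. Fix a large $j$ and write $\eta=\eta_j$, $n=n_j$. By Proposition \ref{lower}, $N\ge2$ and $n\ge c_0/\eta$.

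Let $\e_0=15ec_1^{-1}\eta\log\frac1\eta$ and $a=\e_0e^{-j}e_N$. Take $\delta=c_1$ if $n\le\eta^{-3/2}$, and $\delta=(\log\frac1\eta)^{-2}$ otherwise. Then
\begin{equation}\label{cost}
\e_0\lesssim\eta\log n,\qquad\delta^{-2}\lesssim\eta n,\qquad\delta^{-2}\log n=o(n).
\end{equation}
Proposition \ref{three} applies after rescaling by any $r\in[e^{-j-3},e^{1-j}]$, with any admissible $\tau\in[n,2n]$. Under (H2) this uses \eqref{om} and the exponential decay of $\|h\|_{L^{N/2s}(B'_{e^{3-j}})}$.

Let $f(\sigma)=-\log M(a,e^{-\sigma})$. Consider two consecutive intervals in $[j-1,j+3]$ with lengths $\delta_-,\delta_+\in[\delta/8,\delta/2]$, on which $f$ has average slopes $k_-,k_+$. Inequality \eqref{3b} reads
\[
1\le\tau^C\big(e^{\delta_+(\tau-k_+)}+e^{\delta_-(k_--\tau)}\big).
\]
Suppose that $k_-\le k$ with $k\in[n,3n/2]$. Choose an admissible $\tau$ within distance $1$ of $k+C'\delta^{-1}\log n$. For $C'$ large the second term contributes at most $\frac12$, and therefore
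\begin{equation}\label{step}
k_+\le k+C\delta^{-1}\log n .
\end{equation}

Put $\ell=30\e_0$. Inclusion of balls gives $f(\sigma-\ell)\le-\log M(0,e^{-\sigma})\le f(\sigma+\ell)$ for $\sigma\in[j,j+2]$. So the increment of $f$ over $J_1=[j+\ell,j+1-\ell]$ is at most $n$, and its increment over $J_2=[j+1-\ell,j+2+\ell]$ is at least $n_{j+1}$. Divide $J_1$ and $J_2$ into $O(1/\delta)$ intervals with lengths in $[\delta/8,\delta/2]$. On one of the intervals of $J_1$ the slope is at most $n/(1-2\ell)$. We iterate \eqref{step} from that interval onwards; by \eqref{cost}, the bounds stay below $3n/2$. We obtain
\[
n_{j+1}\le(1+2\ell)\Big(\frac n{1-2\ell}+C\delta^{-2}\log n\Big)\le n_j+C\eta_jn_j\log n_j .
\]
Hence $\log n_{j+1}\le(1+C\eta_j)\log n_j$ for all large $j$. Since $\sum\eta_j<\infty$, the sequence $n_j$ is bounded, a contradiction.
\end{proof}

\section{The blow-up analysis}\label{S5}

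\begin{lemma}\label{comp}
Let $\la_i\to0^+$, and suppose that the functions $U_i=b_iU(\la_i\,\cdot)$, $b_i>0$, are bounded in $L^2(B_r^+,t^{1-2s})$. Then a subsequence converges in $H^1(B_{r'}^+,t^{1-2s})$, for all $r'<r$, to a solution $U_0$ of \eqref{lim} in $B_r^+$. Moreover $U_0=\sum_{\gamma\in\Gamma}\Psi_\gamma$ with $\Psi_\gamma\in\mathcal V_\gamma$, and
\begin{equation}\label{series}
M_0(\rho)^2:=\int_{B_\rho^+}t^{1-2s}U_0^2=\sum_{\gamma\in\Gamma}\|\Psi_\gamma\|^2_{L^2(B_1^+,t^{1-2s})}\,\rho^{2(\gamma+\beta+1)},\qquad\rho\le r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cac}, a subsequence converges locally, weakly in $H^1$ and strongly in $L^2$, to some $U_0$. The rescaled graphs converge uniformly to that of $g_0$, and the rescaled potentials tend to zero in $L^{N/2s}(B'_r)$. Hence $U_0$ vanishes outside $\mathcal K\times(0,\infty)$. It satisfies the equation for test functions compactly supported in $B_r\cap(\mathcal K\times[0,\infty))$.

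Let $\chi$ be a cutoff supported in $\{|z|<r\}$. Translating in the direction $e_N$ shows that $\chi^2U_0$ is a limit of such test functions. Testing the respective equations with $\chi^2U_i$ and $\chi^2U_0$, we find that $\int t^{1-2s}\chi^2|\nabla U_i|^2\to\int t^{1-2s}\chi^2|\nabla U_0|^2$. So the convergence is strong.

Finally, expand $U_0(\rho\,\cdot)$ in the eigenfunctions of the spherical section. Each coefficient is a combination of $\rho^\gamma$ and $\rho^{-\gamma-2\beta}$, and finite energy excludes the latter. Orthogonality gives \eqref{series}.
\end{proof}

By \eqref{series} and the Cauchy--Schwarz inequality,
\begin{equation}\label{logconv}
M_0(\rho/e)^2\le M_0(\rho)M_0(\rho/e^2),
\end{equation}
and for $U_0\not\equiv0$ equality holds only if $U_0$ is homogeneous.

\begin{proposition}\label{limit}
There is $\gamma\in\Gamma$ such that $n_j\to\gamma+\beta+1$. Let $\la_i\to0^+$, and normalize $U(\la_i\,\cdot)$ in $L^2(B_1^+,t^{1-2s})$. Then a subsequence converges in $H^1(B_r^+,t^{1-2s})$, for all $r>0$, to a nonzero element of $\mathcal V_\gamma$.
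\end{proposition}

\begin{proof}
Let $n\notin\Gamma+\beta+1$. We claim that $n_j\le n$ implies $n_{j+1}\le n$ for all large $j$. Otherwise, apply Lemma \ref{comp} to $U(e^{-j}\,\cdot)$, normalized in $L^2(B^+_{1/e},t^{1-2s})$, along a sequence of exceptions. The limit satisfies
\[
M_0(1)\le e^n,\qquad M_0(1/e)=1,\qquad M_0(1/e^2)\le e^{-n}.
\]
So equality holds in \eqref{logconv}, and $U_0$ is homogeneous of degree $n-\beta-1$. This contradicts the choice of $n$.

Since $\Gamma$ is discrete, the claim shows that $n_j$ has a limit $n_*\in[0,\infty]$. By Proposition \ref{nodiv}, $n_*$ is finite. Thus the normalized functions $U(\la_i\,\cdot)$ are bounded in every $L^2(B_r^+,t^{1-2s})$, and Lemma \ref{comp} provides a nonzero limit $U_0$. Choose integers $j_i$ with $e^{-j_i}/\la_i\in[1,e)$, and let $\rho$ be a limit point of these ratios. Then $M_0(\rho e^{-k})=e^{-kn_*}M_0(\rho)$ for all integers $k$. By the equality case of \eqref{logconv}, $U_0\in\mathcal V_\gamma$ with $\gamma=n_*-\beta-1$.
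\end{proof}

\section{Proofs of the main results}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C}]
By \cite[Proposition 2.2]{Ru}, a solution of $\dive(t^{1-2s}\nabla\Psi)=0$ in a half-ball vanishes near the flat part of the boundary if its trace and its weighted normal derivative vanish there. Together with interior analyticity, this shows that $\Psi(\cdot,0)\not\equiv0$ for every nonzero $\Psi\in\mathcal V_\gamma$.

The trace is continuous from $H^1(B_r^+,t^{1-2s})$ to $H^s(B_r')$. So Proposition \ref{limit} gives
\[
H(\la)\approx\|U(\la\,\cdot)\|_{L^2(B_1^+,t^{1-2s})}\qquad\text{for small }\la,
\]
and both convergence statements follow. Every limit is homogeneous of degree $\gamma$, so $H(r\la)/H(\la)\to r^\gamma$. Iterating this with $r=1/e$ gives $H(\la)=\la^{\gamma+o(1)}$. In particular, neither $u$ nor $U$ vanishes to infinite order, which proves Corollary \ref{C}.
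\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $W(z)=U(x',x_N+g(x')-g_0(x'),t)$ near the origin. This function vanishes outside $\mathcal K\times(0,\infty)$. After rescaling, the change of variables tends to the identity in the Lipschitz norm. So $W$ and $U$ have the same blow-up limits.

Put $H_j=H(e^{-j})$. Let $\Phi$ be supported in $\{j\le\sigma\le j+2\}$ and vanish outside the cone. By \eqref{ext}, \eqref{extra} and Theorem \ref{T1},
\begin{equation}\label{err}
|Q(\widetilde W,\Phi)|\lesssim\e_je^{-\beta j}H_j\|\Phi\|_{H^1(Z)},\qquad\e_j:=\omega(e^{1-j})+\|h\|_{L^{N/2s}(B'_{e^{1-j}})},
\end{equation}
and $\sum\e_j<\infty$. Let $\{|z|^\gamma Y_k(\theta)\}$ be a basis of $\mathcal V_\gamma$, with $\{Y_k\}$ orthonormal on the half-sphere. Let $f(\sigma)$ be the vector of the scalar products of $\widetilde W(\sigma,\cdot)$ with the $Y_k$. Fix $0\le\varrho\in C_c^\infty(0,1)$ with integral $1$, put $\nu=\gamma+\beta$, and define
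\[
v_j=\int\varrho(\sigma-j)\,e^{\nu\sigma}\big(\nu f-f'\big)\,d\sigma .
\]
Let $\chi_j$ be the compactly supported primitive of $\varrho(\cdot-j)-\varrho(\cdot-j-1)$. An integration by parts shows that
\begin{equation}\label{wron}
(v_{j+1}-v_j)_k=Q(\widetilde W,\chi_je^{\nu\sigma}Y_k).
\end{equation}
Hence $|v_{j+1}-v_j|\lesssim\e_je^{\gamma j}H_j$ by \eqref{err}.

Suppose that $W(e^{-j}\,\cdot)/H_j\to|z|^\gamma\sum b_kY_k$ along a subsequence. Then $v_j/(e^{\gamma j}H_j)\to2\nu b$ along it. The trace of the limit has unit norm in $L^2(B_1')$, so $|b|\approx1$. It follows that $|v_j|\approx e^{\gamma j}H_j$ for large $j$, and thus $|v_{j+1}-v_j|\lesssim\e_j|v_j|$. Therefore $v_j$ converges to some $v\ne0$.

Consequently the sequence $e^{\gamma j}U(e^{-j}\,\cdot)$ is relatively compact in every $H^1(B_r^+,t^{1-2s})$, and its only limit point is $\Psi=(2\nu)^{-1}|z|^\gamma\sum v_kY_k$. Since $\Psi$ is homogeneous of degree $\gamma$, the whole family $\la^{-\gamma}U(\la\,\cdot)$ converges to $\Psi$. We conclude by taking traces.
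\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{T2} fails under (H1) alone, even if $g=0$. Take $\Omega\subset B'_{1/2}$ and $h_0=|x|^{-2s}/|\log|x||$, which belongs to $L^{N/2s}(\Omega)$. The form $\|v\|^2_{\mathbb H^s(\Omega)}-\int h_0v^2$ attains its minimum $\mu$ on the unit sphere of $L^2(\Omega)$. Replacing the extension by its absolute value, we find a minimizer $u$ with $U\ge0$. It solves \eqref{eq} with $h=h_0+\mu$.

The blow-up limits are nonnegative, so $\gamma=1$, and we may take $Y_1$ to be a positive multiple of $(\theta_N)_+$. Then $v_j\approx e^jH_j$. Since $\widetilde h\gtrsim1/\sigma$ for large $\sigma$, \eqref{wron} gives $v_{j+1}-v_j\gtrsim v_j/j$. Hence $H(\la)/\la\to\infty$.
\end{remark}

\appendix
\section{Traces of Neumann eigenfunctions on the half-sphere}\label{App}

\begin{lemma}\label{LA}
If $\Lambda Y=(\beta+k)Y$, then
\[
\|\Tr Y\|_{L^q(\Sp^{N-1})}\lesssim(1+k)^{\frac12-\frac sN}\|Y\|_{L^2(\Sp_+^N,\theta_{N+1}^{1-2s})}.
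\]
\end{lemma}

\begin{proof}
Let $\pi_\nu$ be the projection on the eigenspace of $\nu=\beta+k$. Consider the solution of $Q(V,\cdot)=\int f\Tr(\cdot)$. Its trace is obtained from $f$ through the kernel
\[
\sum_\nu\frac1{2\nu}e^{-\nu|\sigma-\sigma'|}\Tr\pi_\nu\Tr^* .
\]
In Euclidean variables the same operator is a multiple of the Riesz potential, with kernel $|x-x'|^{-2\beta}$ \cite{CSi}. On the cylinder this kernel becomes
\[
\varrho^\beta(1-2\varrho\,\theta\cdot\theta'+\varrho^2)^{-\beta}=\sum_k\varrho^{\beta+k}C_k^\beta(\theta\cdot\theta'),\qquad\varrho=e^{-|\sigma-\sigma'|},
\]
where $C_k^\beta$ are the Gegenbauer polynomials. Thus $\Tr\pi_\nu\Tr^*=c\,\nu\,T_\beta$, where $T_z$ is the operator on $\Sp^{N-1}$ with kernel $C_k^z(\theta\cdot\theta')$. It remains to show that
\begin{equation}\label{geg}
\|T_\beta\|_{L^{q'}\to L^q}\lesssim k^{-2s/N}\qquad\text{for }k\ge1 .
\end{equation}
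For $N=1$ this follows from $|C_k^\beta(\pm1)|=(2\beta)_k/k!\lesssim k^{-2s}$. Let $N\ge2$. The family $T_z$ depends polynomially on $z\in\mathbb C$.

Suppose that $\operatorname{Re}z=0$. The number $C_k^z(\cos\varphi)$ is the $k$-th Taylor coefficient of $(1-\varrho e^{i\varphi})^{-z}(1-\varrho e^{-i\varphi})^{-z}$. This function of $\varrho$ is holomorphic and bounded by $e^{2\pi|z|}$ off the rays $e^{\pm i\varphi}[1,\infty)$. Deforming the Cauchy contour onto these rays gives
\[
\|T_z\|_{L^1\to L^\infty}\lesssim e^{2\pi|z|}\int_1^\infty\varrho^{-k-1}\,d\varrho=e^{2\pi|z|}/k .
\]

Suppose that $z=N/2+i\varsigma$, and put $l=N/2-1$. The connection formula \cite[18.18.16]{DLMF} reads
\[
C_k^z=\sum_{0\le j\le k/2}\frac{(z)_{k-j}}{(l+1)_{k-j}}\,\frac{(z-l)_j}{j!}\cdot\frac{l+k-2j}l\,C^l_{k-2j},
\]
understood as a limit if $l=0$. For the normalized measure, $\frac{l+n}lC_n^l(\theta\cdot\theta')$ is the kernel of the projection on the spherical harmonics of degree $n$. So the eigenvalues of $T_z$ are the products of the first two fractions. For $x\ge1$ we have
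\[
\left|\frac{(x+i\varsigma)_n}{(x)_n}\right|^2\le\prod_{j\ge1}\Big(1+\frac{\varsigma^2}{j^2}\Big)\le e^{\pi|\varsigma|}.
\]
Therefore $\|T_z\|_{L^2\to L^2}\lesssim e^{\pi|\varsigma|}$.

Since $\beta=(1-\frac{2s}N)\frac N2$ and $\frac1q=(1-\frac{2s}N)\frac12$, Stein's interpolation theorem for analytic families \cite{St} gives \eqref{geg}.
\end{proof}

\end{document}
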